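\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\de{\delta}
\def\ga{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\cE{\mathcal{E}}
\def\fr{\mathfrak{r}}

\begin{document}

\begin{center}
{\bf A criterion for the convergence of random walk bridges\\ conditioned to avoid a finite set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\it key words}: random walk bridge; killing on a finite set; truncated third moment; regular variation; functional limit theorem; tightness.

\begin{abstract}
We consider a mean zero random walk on $\Z$ attracted to a stable process of index $1<\a\le2$ without negative jumps; the whole domain of attraction of the normal law is included. The walk is pinned at two distant points on opposite sides of a finite set and conditioned to avoid the set. Uchiyama found the scaling limit under a moment condition on the negative tail of the step $X$, or under regular variation of that tail. We make no such assumption, and prove that a limit exists if and only if an explicit truncated moment $\Phi$ varies regularly. For finite variance one may take $\Phi(r)=E[|X|^3;-r\le X<0]$. The limit crosses the origin continuously if and only if $\Phi$ varies slowly. We obtain the exact asymptotics of the probability of the conditioning event and determine all possible subsequential limits. Tightness can fail, even for finite variance. When $P[X>r]=O(r^{-3})$ it is equivalent to $\Phi(2r)=O(\Phi(r))$, and the exponent $3$ cannot be lowered.
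\end{abstract}

\section{Introduction}

Let $S_n$ be a random walk on $\Z$ with $S_0=0$ whose steps are independent copies of a variable $X$ with
$$EX=0.$$
We take the walk to be aperiodic, in the sense that for each $x$ we have $P[S_n=x]>0$ for all large $n$. Write $p(x)=P[X=x]$, $F(u)=P[X\le u]$ and $\sigma^2=EX^2\le\infty$. Start the walk far to the right of a finite set $A$, pin it far to the left of $A$ at time $N$, and forbid it to visit $A$. If the free walk scales to a process without negative jumps, this conditioning is singular. Its effect is then decided by a part of the negative tail that the free scaling limit does not see.

Uchiyama \cite{U} found the limit of this bridge under sufficient conditions, building on his estimates for killed walks \cite{Ufs,Ust}. Let $\sigma^2<\infty$. He obtained a continuous limit if $E[|X|^3;X<0]<\infty$ or if $F(-r)$ varies regularly with index $-3$, and a limit with one downward jump if $F(-r)$ varies regularly with index in $(-3,-2]$. He gave analogous theorems, with proofs in outline, for walks attracted to a spectrally positive stable law of index $1<\a<2$.

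In this paper we give a condition that is necessary and sufficient for convergence. It contains Theorems 1--4 of \cite{U}, enlarges the class of walks known to cross continuously, and covers walks of infinite variance attracted to the normal law, which \cite{U} does not treat. We also describe what happens when the condition fails: new limit processes appear along subsequences, and the laws need not be tight.

Among related works, Belkin \cite{Be} and Kaigh \cite{Ka} prove invariance principles for walks conditioned on the time of return to the origin. Jumps over a bounded set, without pinning, are studied in \cite{Vy} and \cite{DWW}. Our main tools are the half line theorems of Vatutin and Wachtel \cite{VW}, Doney \cite{D}, and Caravenna and Chaumont \cite{CC}. Cutting the path at a first entrance and a last exit is taken from \cite{U}, and the truncated third moment already occurs in a lower bound in \cite[Proposition 8]{Ufs}. The results of \cite{U,Ufs,Ust} are not used in the proofs.

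\section{Statements of results}

Put
$$m(r)=E[X^2\wedge r^2],\qquad h(r)=r/m(r),$$
and choose $\la_n\to\infty$ with $\la_nh(\la_n)\sim n$. Except in Appendix (C) we assume:

\medskip\noindent
{\bf (H)} {\it $S_n/\la_n$ converges in law to $Y_1$, where $Y$ is a strictly stable process of index $1<\a\le2$ without negative jumps.}

\medskip\noindent
This only says that $X$ is in the domain of attraction of such a law, since $\la_n$ is then a norming sequence \cite[XVII.5]{F}. The functions $h$ and $\la$ vary regularly with indices $\a-1$ and $1/\a$, and $nF(-\la_n)\to0$. If $\a=2$, then $Y$ is standard Brownian motion. If $\sigma^2<\infty$, then $\la_n\sim\sigma\sqrt n$.

Fix $b,c>0$. Let $D$ be the space $D([0,1],\R)$ with the Skorohod topology, and let $C_b(D)$ be the bounded continuous functions on it. The size of the largest downward jump of a path is denoted by $\Delta$; it is a continuous function on $D$.

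\medskip
{\bf Limit processes.} Let $\mathfrak p^+_t(\xi,\eta)$ be the transition density of $Y$ killed on leaving $(0,\infty)$, and $\rho_t(\xi)$ the density of the time at which $\xi+Y$ hits zero. For $t,\xi,\eta>0$ put
$$\fr_t(\xi,\eta)=\eta^{1-\a}\,\mathfrak p^+_t(\xi,\eta).$$
This extends continuously to $\eta=0$, where it is a positive constant times $\rho_t(\xi)$ (see {\bf P2} in Section 3). The constant is $2$ if $\a=2$.

For $\xi>0$, $\eta\ge0$ let $Y^{\xi,\eta,t}$ be the bridge of $Y$ of length $t$ from $\xi$ to $\eta$ conditioned to stay positive \cite{CC}. For $\a=2$ it is a three-dimensional Bessel bridge. From two independent bridges form
$$
Z^{t,\eta,\eta'}_s=\begin{cases}Y^{b,\eta,t}_s,&0\le s<t,\\[1mm]
-\tilde Y^{c,\eta',1-t}_{(1-s)-},&t\le s\le1,\end{cases}
$$
with $\tilde Y_{0-}=c$. This path runs from $b$ to $-c$ and moves from $\eta$ to $-\eta'$ at time $t$. For $f\in C_b(D)$ and $v\ge0$ define
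\begin{align*}
J(\eta,\eta';f)&=\int_0^1\fr_t(b,\eta)\,\fr_{1-t}(c,\eta')\,Ef(Z^{t,\eta,\eta'})\,dt,\\
K_v(f)&=\int_0^1[s(1-s)]^{\a-1}J(vs,v(1-s);f)\,ds .
\end{align*}
By Lemma \ref{glue} below, $K_v$ is a finite non-zero measure on $D$, weakly continuous in $v\in[0,\infty)$. It is carried by $\{\Delta=v\}$. For a Radon measure $\mu$ on $[0,\infty)$ put $K_\mu=\int K_v\,\mu(dv)$. Call $\mu$ {\it admissible} if $0<K_\mu(1)<\infty$, and then set
$$Q_\mu=K_\mu/K_\mu(1).$$
For $\ga\ge0$ define $\mu_\ga$ by $\mu_\ga[0,v]=v^\ga$, $v>0$. These measures give the two kinds of process found in \cite{U}.

\smallskip
{\sc Crossing by creeping.} The measure $\mu_0$ is the unit mass at $0$. Under $Q_{\mu_0}$ the path passes through zero continuously, at a time with density $\rho_t(b)\rho_{1-t}(c)/\rho_1(b+c)$. For $\a=2$ we have $K_{\mu_0}(1)=\frac23\rho_1(b+c)$.

\smallskip
{\sc Crossing by a jump.} Let $0<\ga\le\a-1$ and $\beta=2\a-1-\ga$. Under $Q_{\mu_\ga}$ the triple $(t,\eta,\eta')$ has density proportional to
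$\mathfrak p^+_t(b,\eta)(\eta+\eta')^{-1-\beta}\,\mathfrak p^+_{1-t}(c,\eta')$.

\medskip
{\bf Scaling limits.} Let $A\subset\Z$ be finite and non-empty. We assume that the walk can get from the right of $A$ to its left without visiting $A$; this is automatic if $X$ is unbounded below. Take integers $b_N\sim b\la_N$ and $c_N\sim c\la_N$, and put
$$\cE_N=\{b_N+S_k\notin A\ \text{for}\ k\le N,\ \ b_N+S_N=-c_N\},\qquad
X^{(N)}_t=\frac{b_N+S_{\lfloor Nt\rfloor}}{\la_N}.$$
We shall see that $P(\cE_N)>0$ for large $N$. Let $P_N^*$ be the law on $D$ of $X^{(N)}$ given $\cE_N$. A time horizon $T\ne1$ is obtained on replacing $N$ by $\lfloor NT\rfloor$. The behaviour of $P^*_N$ is governed by
\begin{equation}\label{Phi}
\Phi(r)=E\Big[\frac{|X|^3}{m(|X|)^2};\,-r\le X<0\Big]=\sum_{1\le u\le r}u\,h(u)^2p(-u).
\end{equation}

\begin{Thm}\label{T1}
The sequence $P_N^*$ converges weakly if and only if $\Phi$ is regularly varying at infinity. In that case the index $\ga$ of $\Phi$ lies in $[0,\a-1]$, the limit is $Q_{\mu_\ga}$, and
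\begin{equation}\label{prob}
P(\cE_N)\sim\kappa\,K_{\mu_\ga}(1)\,\frac{\Phi(\la_N)}{N}.
\end{equation}
Here $\kappa=1$ if $\Phi(\infty)=\infty$. Otherwise $\kappa$ is a positive constant depending only on $F$ and $A$.
\end{Thm}

\begin{Cor}\label{C1}
{\rm (a)} $P_N^*$ converges to the creeping law $Q_{\mu_0}$ if and only if $\Phi$ varies slowly, or equivalently $rh(r)^2F(-r)=o(\Phi(r))$. If $\sigma^2<\infty$ this reads
$$r^3F(-r)=o\big(E[|X|^3;-r\le X<0]\big).$$

{\rm (b)} $P_N^*$ converges to some other law if and only if $F(-r)$ varies regularly with an index $-\beta$ such that $\a\le\beta<2\a-1$. Then $\ga=2\a-1-\beta$.
\end{Cor}

The next two theorems concern walks for which the criterion may fail.

\begin{Thm}\label{T2}
{\rm (a)} Every subsequential limit of $P_N^*$ is $Q_\mu$ for an admissible $\mu$. Along the subsequence, suitable multiples of the measures with distribution functions $v\mapsto\Phi(v\la_N)$ converge vaguely to $\mu$.

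{\rm (b)} For each $1<\a\le2$ there is a walk for which every $Q_\mu$, $\mu$ admissible, is a subsequential limit. For $\a=2$ it can be chosen with $X\le1$ and $E|X|^q<\infty$ for all $0<q<3$.
\end{Thm}

\begin{Thm}\label{T3}
{\rm (a)} If $(P_N^*)$ is tight, then $\Phi(2r)=O(\Phi(r))$. Equivalently, for some $C$, $\theta$ and $r_0$,
\begin{equation}\label{dbl}
\Phi(sr)\le Cs^\theta\Phi(r)\qquad(s\ge1,\ r\ge r_0).
\end{equation}

{\rm (b)} Conversely, \eqref{dbl} implies tightness if $P[X>r]=O(r^{-3})$, and also if $\theta<2\a-1$.

{\rm (c)} For each $2<q<3$ there is a walk with $\sigma^2<\infty$ and $P[X>r]=O(r^{-q})$ for which \eqref{dbl} holds but $(P_N^*)$ is not tight.
\end{Thm}

{\sc Remark 1.} (a) By Corollary \ref{C1}, the bound $F(-r)=O(r^{-3})$ alone gives the creeping limit. For $\a=2$ that limit is continuous, so the linearly interpolated bridges converge in the uniform topology too.

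(b) A symmetric walk with $F(-r)\sim r^{-2}$ has infinite variance and a Brownian scaling limit. Its bridge converges to $Q_{\mu_1}$.

(c) Let $\sigma^2<\infty$, and let the negative steps be carried by the points $-2^k$, with $p(-2^k)\asymp2^{-\beta k}$ and $2<\beta<3$. Then $(P_N^*)$ is tight but does not converge.

\smallskip
{\sc Remark 2.} If the stable limit has negative jumps, then $\Phi$ always varies regularly and $P_N^*$ always converges (Appendix (C)). Thus the first sentence of Theorem \ref{T1} holds for every aperiodic mean zero walk attracted to a stable law of index $1<\a\le2$.

\medskip
The role of $\Phi$ can be seen as follows. Let $U$ be the renewal function of the ascending ladder heights. A crossing by one step from $w$ to $-z$ has weight $U(w)p(-w-z)U(z)$, so steps of length $u$ have total weight of order $uU(u)^2p(-u)$. Now $U$ differs from $h$ by a slowly varying factor. Lemma \ref{key} shows that, when the total weight is infinite, this factor may be treated as a constant however irregular $p$ is. The same lemma shows that repeated crossings are then negligible.

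Section 3 lists the known results we need and proves four lemmas. Section 4 contains the proofs of the theorems, except for the examples in Theorems \ref{T2}(b) and \ref{T3}(c), which are in the Appendix.

\section{Preliminary results}

Write $p^n(x)=P[S_n=x]$. Let $p_+^n(x,w)$, $x,w\ge1$, be the transition probability of the walk killed on leaving $[1,\infty)$. Let $p_0^n(x,y)$, $x,y\ne0$, be that of the walk killed at $0$, and put $g(x,y)=\sum_{n\ge0}p_0^n(x,y)$.

Let $\tau$ be the first strict ascending ladder epoch. Let $U(w)$ be the expected number of strict ascending ladder heights in $[0,w)$, counting the initial one at $0$. Thus $U(1)=1$, and $U(w)=0$ for $w\le0$. Let $\hat Z\ge0$ be the modulus of the first weak descending ladder height and $V$ its renewal function. Put
$$\La_n=\la_nU(\la_n).$$
Constants $C$ may depend on $F,A,b,c$ and may change from line to line. We use freely the uniform convergence theorem, Potter's bounds and Karamata's theorems \cite[Chapter 1]{BGT}.

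\medskip
{\bf P0} (Gnedenko's local limit theorem \cite{GK}). {\it If $\mathfrak p$ is the density of $Y_1$, then $\la_np^n(x)-\mathfrak p(x/\la_n)\to0$ uniformly in $x$. Hence $p^n(x)\le C/\la_n$ and $\sum_{k=0}^np^k(0)\asymp n/\la_n$.}

\medskip
{\bf P1} \cite[Section 3]{D}, \cite[Section 3]{CC}. {\it $U$ and $V$ vary regularly with indices $\a-1$ and $1$. The sequence $U(\la_n)P[\tau>n]$ has a finite positive limit, and $U(\la_n)V(\la_n)/n\to\kappa_1\in(0,\infty)$. Also $EU(w-X)=U(w)$ for $w\ge1$.}

\medskip
{\bf P2} \cite[Section 3]{D}, \cite[Section 4]{CC}, extending \cite{VW}. {\it Let $k/N\to t>0$, $x/\la_N\to\xi>0$ and $w/\la_N\to\eta\ge0$, with $w\ge1$. Then}
$$\psi_N^k(x,w):=\La_N\,p_+^k(x,w)/U(w)\longrightarrow\fr_t(\xi,\eta)>0.$$
For $\eta>0$ this is the statement $\la_Np_+^k(x,w)\to\mathfrak p^+_t(\xi,\eta)$. For $\eta=0$ the cited theorems give the limit in terms of the density of the meander of $-Y$, which is a multiple of $\rho_1$ \cite[Section 3.1]{D}. Since the convergence holds along arbitrary sequences, $\fr$ is continuous up to $\eta=0$.

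\medskip
{\bf P3} \cite[Theorem 2.4]{CC}. {\it In the situation of {\bf P2}, the $k$-step bridge from $x$ to $w$ conditioned to stay in $[1,\infty)$, with time divided by $N$ and space by $\la_N$, converges in law to $Y^{\xi,\eta,t}$.} Convergence is in the Skorohod topology, after the time intervals are mapped linearly onto $[0,1]$. The limit has no negative jumps. It is continuous at both ends, as one sees for the terminal end by applying the theorem to the reversed walk.

\medskip
{\bf P4} \cite[Sections 28, 29]{S}. {\it If $\phi(t)=Ee^{itX}$ and $a$ is the potential function, then for $x\neq0$}
$$g(x,x)=a(x)+a(-x)=\frac1\pi\int_{-\pi}^{\pi}\frac{1-\cos xt}{1-\phi(t)}\,dt .$$

{\bf P5} \cite{FN}. {\it If $\xi_i$ are i.i.d.\ with mean zero and finite variance, then for $v>0$ and $q\ge1$}
$$P[\xi_1+\dots+\xi_n\ge v]\le nP[\xi_1>v/q]+\big(eqnE\xi_1^2/v^2\big)^q .$$

The bounds in the next two lemmas are of a familiar kind (cf.\ \cite{D,U,Ust}). We prove them in the generality and with the uniformity that we need.

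\begin{lem}\label{half}
For all $x,w\ge1$ and $n\ge2$,
$$p_+^n(x,w)\le C\frac{U(w)}{\La_n},\qquad\sum_{k=0}^np_+^k(x,w)\le C\frac{U(w)}{U(x)}\,\frac n{\la_n}.$$
\end{lem}
\begin{proof}
Let $T_w$ be the first time at which $S\ge w$. Time reversal gives
$$p_+^k(x,w)=P[w-S_k=x,\ T_w>k].$$
The mean number of ladder steps up to $T_w$ is $U(w)$. Hence Wald's identity and {\bf P1} give
$$jP[T_w>j]\le U(w)E[\tau\wedge j]\le CjU(w)/U(\la_j).$$
Take $j=\lfloor n/2\rfloor$. By {\bf P0}, $p_+^n(x,w)\le C\la_n^{-1}\sum_yp_+^j(y,w)=C\la_n^{-1}P[T_w>j]$, which proves the first bound.

By {\bf P1}, $U(w-S_k){\bf 1}(T_w>k)$ is a martingale. So $w-S$ visits $x$ before $T_w$ with probability at most $U(w)/U(x)$. Given a visit, the mean number of visits up to time $n$ is at most $\sum_{k\le n}p^k(0)$. This proves the second bound.
\end{proof}

\begin{lem}\label{point}
For $x,y\ne0$ and $n\ge3$,
\begin{gather*}
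g(x,y)\le C\big(h(|x|)\wedge h(|y|)\big),\qquad
\sum_{z\ne0}p_0^n(x,z)\le Ch(|x|)\la_n/n,\\
p_0^n(x,y)\le Ch(|x|)h(|y|)\la_n/n^2.
\end{gather*}
\end{lem}
\begin{proof}
We have $E[X^2;|X|\le r]\asymp m(r)$ for large $r$. Together with aperiodicity this gives $|1-\phi(t)|\ge C^{-1}t^2m(1/|t|)$ for $0<|t|\le\pi$. Splitting the integral in {\bf P4} at $|t|=1/|x|$, we get
$$g(x,x)\le\frac{C|x|}{m(|x|)}+C\int_{1/\pi}^{|x|}\frac{dr}{m(r)}\le Ch(|x|).$$
The first bound follows, since $g(x,y)\le g(y,y)$ and $g(x,y)=g(-y,-x)$.

Let $T$ be the first return time of $S$ to $0$. The last exit decomposition gives $P[T>n]\sum_{k\le n}p^k(0)\le1$, so $E[T\wedge n]\le C\la_n$. For the walk started at $x$, the mean number of excursions from $x$ up to and including the first one that visits $0$ is $g(x,x)$. Wald's identity therefore gives $n\sum_zp_0^n(x,z)\le g(x,x)E[T\wedge n]$, which proves the second bound.

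For the third, cut the path into three parts of nearly equal length. Apply the second bound to the first part and to the reversed last part, and apply {\bf P0} to the middle part.
\end{proof}

For integers $z\ge0$ and real $r\ge0$ put
$$H(z)=\sum_{w\ge1}U(w)p(-w-z),\qquad\ell(r)=\sum_{0\le z\le r}H(z).$$

\begin{lem}\label{ell}
$H$ decreases to zero, $\ell$ varies slowly, and
$$zH(z)=o(\ell(z)),\qquad U(r)\sim\kappa_1h(r)\ell(r),\qquad\La_n\sim\kappa_1n\,\ell(\la_n).$$
\end{lem}
\begin{proof}
By the duality lemma \cite[XII.2]{F}, $P[\hat Z=j]=\sum_{i\ge0}[U(i+1)-U(i)]\,p(-i-j)$. Summing over $j>z$ gives $H(z)=P[\hat Z>z]$. Hence the Laplace--Stieltjes transform of $V$ at $s$ is the reciprocal of $(1-e^{-s})\sum_ze^{-sz}H(z)$. By {\bf P1} and the Tauberian theorem, $\ell(r)\sim r/V(r)$, so $\ell$ varies slowly. The first relation follows because $H$ is monotone. The other two follow from $U(\la_n)V(\la_n)\sim\kappa_1n\sim\kappa_1\la_nh(\la_n)$ and $\la_{n+1}\sim\la_n$.
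\end{proof}

Let $B=\int_0^1[s(1-s)]^{\a-1}ds$, and define
$$W(u)=\sum_{w+z=u}U(w)U(z),\qquad H_R(z)=\sum_{1\le w\le R-z}U(w)p(-w-z),$$
$$G(R)=\sum_{1\le u\le R}W(u)p(-u)=\sum_{z\ge1}H_R(z)U(z).$$
Regular variation of $U$ gives
\begin{equation}\label{W}
W(u)\sim BuU(u)^2\sim B\kappa_1^2\,\ell(u)^2\,uh(u)^2 .
\end{equation}
The next lemma takes the place of any regularity assumption on the negative tail.

\begin{lem}\label{key}
{\rm (a)} If $G(\infty)<\infty$, then $\ell(\infty)<\infty$ and $\Phi(\infty)<\infty$.

{\rm (b)} If $G(\infty)=\infty$, then $\Phi(\infty)=\infty$, and as $R\to\infty$
\begin{gather}
\sum_{z\ge1}H_R(z)U(z)\Big[\frac{\ell(R)^2}{\ell(z)^2}-1\Big]=o(G(R)),\label{k1}\\
\sum_{1\le u\le R}p(-u)\,\big|W(u)-B\kappa_1^2\ell(R)^2uh(u)^2\big|=o(G(R)).\label{k2}
\end{gather}
In particular $G(R)\sim B\kappa_1^2\ell(R)^2\Phi(R)$.
\end{lem}
\begin{proof}
(a) We have $\ell(\infty)\le H(0)+G(\infty)$, and $\Phi(\infty)<\infty$ by \eqref{W}.

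(b) We first prove \eqref{k1} together with
\begin{equation}\label{k3}
G(R)/\ell(R)^2\to\infty .
\end{equation}
If $\ell(\infty)<\infty$, both are immediate. Indeed the bracket in \eqref{k1} is then uniformly small for large $z\le R$, while any fixed range of $z$ contributes $O(1)$.

Let $\ell(\infty)=\infty$ and fix $0<\e<1/2$. Let $r=r(R)$ be the largest integer with $\ell(r)\le(1-\e)\ell(R)$. Then $r\to\infty$, $r<R$ and $\ell(R)\le2\ell(r+1)\le4\ell(r)$. For $u>R$ we have $U(u)\le CU(u-\lfloor R/2\rfloor)$. Hence, uniformly in $z$,
$$0\le H(z)-H_R(z)\le\sum_{u>R}U(u)p(-u)\le CH(\lfloor R/2\rfloor)=o(\ell(R)/R).$$
So for large $R$
\begin{equation}\label{k4}
G(R)\ge U(r)\sum_{r<z\le R}H_R(z)=U(r)\big[\ell(R)-\ell(r)-o(\ell(R))\big]\ge\frac\e2\,U(r)\ell(R).
\end{equation}
Thus $G(R)/\ell(R)^2\ge C^{-1}\e h(r)$, which proves \eqref{k3}.

By Lemma \ref{ell}, $H(z)U(z)/\ell(z)^2=o(h(z)/z)$, and $h$ has positive index. Therefore the terms of \eqref{k1} with $z\le r$ add up to at most
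$$\ell(R)^2\sum_{1\le z\le r}\frac{H(z)U(z)}{\ell(z)^2}=\ell(R)^2\,o(h(r))=o(G(R)).$$
For $z>r$ the bracket is at most $(1-\e)^{-2}-1$. As $\e$ is arbitrary, \eqref{k1} follows.

Since $\ell(z)\le\ell(w+z)\le\ell(R)$ when $w+z\le R$, \eqref{k1} implies
$$\sum_{1\le u\le R}p(-u)\Big|W(u)-\ell(R)^2\frac{W(u)}{\ell(u)^2}\Big|=o(G(R)).$$
Hence $\sum_{u\le R}p(-u)W(u)/\ell(u)^2\sim G(R)/\ell(R)^2$, and this diverges by \eqref{k3}. By \eqref{W} we may therefore replace $W(u)/\ell(u)^2$ by $B\kappa_1^2uh(u)^2$ in this sum, with total absolute error $o(G(R)/\ell(R)^2)$. This gives \eqref{k2} and $\Phi(\infty)=\infty$.
\end{proof}

\section{Proofs of Theorems}

By translation we may suppose that $\max A=0$. Put $d=-\min A$, and write $\la$ for $\la_N$.

A {\it passage} is a sequence $\pi=(\pi_0,\dots,\pi_n)$ in $\Z\setminus A$, of length $|\pi|=n\ge1$, such that
$$\pi_0>0\ge\pi_1\qquad\text{and}\qquad\pi_{n-1}\ge-d>\pi_n .$$
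We write $\pi_0=w$ and $\pi_n=-d-z$, so that $w,z\ge1$, and give $\pi$ the weight
$$\nu(\pi)=U(w)U(z)\prod_{i=1}^np(\pi_i-\pi_{i-1}).$$
Let $\Pi$ be the set of all passages. Our assumption on $A$ says that $\nu(\Pi)>0$. Let $\Pi_R$ consist of the passages whose first and last steps have size at most $R$.

A path in $\cE_N$ splits in exactly one way into a part in $[1,\infty)$, a passage, and a part in $(-\infty,-d-1]$. The passage begins with the first step into $(-\infty,0]$ and ends with the last step out of $[-d,\infty)$. For $M>0$ let $\cE_N^M$ be the part of $\cE_N$ on which the passage lies in $\Pi_{M\la}$. Note that
\begin{equation}\label{big}
\Delta(X^{(N)})>M\quad\text{on}\quad\cE_N\setminus\cE_N^M .
\end{equation}
All three theorems rest on the following result, which needs nothing beyond (H).

\begin{Prop}\label{main}
There is a constant $\kappa$ as in Theorem \ref{T1} such that, for each $M>0$ and $f\in C_b(D)$,
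$$N\,E[f(X^{(N)});\cE_N^M]=\kappa\int_{[0,M\la]}K_{u/\la}(f)\,\Phi(du)+o(\Phi(M\la)).$$
\end{Prop}

It is proved in Sections 4.1--4.3, where $M$ is fixed and $R=M\la$.

\subsection{The sum over passages}

Reverse the last part of the path in time and apply the map $y\mapsto-d-y$. It becomes a path of the original walk in $[1,\infty)$ from $c_N-d$ to $z$. Hence, given the passage $\pi$ and the time $k$ at which it starts, the outer parts are described by two independent bridges conditioned to stay positive. Let $f_N(k,\pi)$ be the mean of $f$ at the scaled path built from $\pi$ and these bridges, and put
$$J_N(\pi;f)=\frac1N\sum_{k+l=N-|\pi|}\psi_N^k(b_N,w)\,\psi_N^l(c_N-d,z)\,f_N(k,\pi),$$
where $k,l\ge0$. The definition makes sense also when $\nu(\pi)=0$. We have the identity
\begin{equation}\label{dec}
\frac{\La_N^2}{N}\,E[f(X^{(N)});\cE_N^M]=\sum_{\pi\in\Pi_R}\nu(\pi)J_N(\pi;f).
\end{equation}
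Let $x$ be $b_N$ or $c_N-d$, and let $0<\de\le1$. By Lemma \ref{half}, for large $N$ and all $w\ge1$,
\begin{equation}\label{psi}
\psi_N^k(x,w)\le C_\de\quad(\de N\le k\le N),\qquad
\frac1N\sum_{k\le\de N}\psi_N^k(x,w)\le C\de^{1-1/\a}.
\end{equation}

\begin{lem}\label{glue}
{\rm (a)} $J_N(\pi;1)\le C$ for large $N$ and all $\pi$ with $|\pi|\le N/2$.

{\rm (b)} For each fixed $\pi$, $J_N(\pi;f)\to J(0,0;f)$.

{\rm (c)} $J(\cdot,\cdot\,;f)$ is finite and continuous on $[0,\infty)^2$. Uniformly over $\pi\in\Pi_R$ with $|\pi|=1$,
$$J_N(\pi;f)-J(w/\la,z/\la;f)\to0.$$
\end{lem}
\begin{proof}
If $|\pi|\le N/2$, one of $k,l$ is at least $N/4$. Use the first bound of \eqref{psi} for that factor and the second for the sum of the other. This proves (a). It also shows that the terms with $k\wedge l\le\de N$ contribute at most $C\de^{1-1/\a}$.

Now let $\pi=\pi^{(N)}$ either be fixed, in which case put $\eta=\eta'=0$, or have length one, with $w/\la\to\eta$ and $z/\la\to\eta'$. Let $k/N\to t\in(0,1)$. By {\bf P3} and Skorohod's representation we may suppose that the two scaled bridges converge almost surely. Their limits are continuous at both ends, so time reversal and concatenation preserve convergence in $D$. Indeed, if $|\pi|=1$ the pieces are joined by a single jump, which the time change places at $t$. If $\pi$ is fixed, the inserted piece tends uniformly to $0$, the value of both limits at the junction. Thus $f_N(k,\pi)\to Ef(Z^{t,\eta,\eta'})$.

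By {\bf P2} and bounded convergence, the terms with $k\wedge l>\de N$ converge in sum to the integral defining $J(\eta,\eta';f)$, restricted to $[\de,1-\de]$. Letting $\de\downarrow0$, we find that $J(\eta,\eta';1)\le C$ and $J_N(\pi;f)\to J(\eta,\eta';f)$. This proves (b). For $|\pi|=1$ the convergence holds along every sequence with $(w/\la,z/\la)\to(\eta,\eta')$. That forces the limit to be continuous and the convergence to be locally uniform, which is (c).
\end{proof}

\begin{lem}\label{multi}
We have
\begin{gather}
\sum_{\pi\in\Pi_R,\ |\pi|\ge2}\nu(\pi)\le C\sum_{i\ge1}H_R(i)U(i)\,\frac{\ell(R)-\ell(i)+H(i)}{\ell(i)},\label{m1}\\
\sum_{\pi\in\Pi_R,\ |\pi|>N/2}\nu(\pi)J_N(\pi;1)=o(G(R)).\label{m2}
\end{gather}
\end{lem}
\begin{proof}
If $|\pi|=n\ge2$, write $\pi_1=-i$ and $\pi_{n-1}=j-d$. Since $0$ and $-d$ belong to $A$, we have $i,j\ge1$ and $j\ne d$. Summation over $w$ and $z$ produces the factors $H_R(i)$ and $H_R(j)$. Summation over the remaining points gives at most $p_0^{n-2}(-i,j-d)$.

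As $h(|j-d|)\le Ch(j)$, Lemma \ref{point} bounds the left side of \eqref{m1} by
$$C\sum_{i,j\ge1}H_R(i)H_R(j)\,h(i\wedge j)\le2C\sum_{i\ge1}H_R(i)h(i)\sum_{i\le j\le R}H(j).$$
Since $h\asymp U/\ell$ on $[1,\infty)$, this gives \eqref{m1}.

For $N/2<n\le N$, Lemma \ref{point} gives $p_0^{n-2}(-i,j-d)\le Ch(i)h(j)\la/N^2$. With $w,z,i,j$ fixed, sum over $k$ and $l$ separately, using the second bound of \eqref{psi} with $\de=1$. The left side of \eqref{m2} is then at most
$$C\,\frac\la N\,I_R^2,\qquad\text{where}\quad I_R=\sum_{i\ge1}H_R(i)h(i).$$
We estimate $I_R$ in two ways. First, $I_R\le C\sum_iH_R(i)U(i)/\ell(i)\le CG(R)/\ell(R)$ in both cases of Lemma \ref{key}. Second, $H(i)h(i)=o(U(i)/i)$ by Lemma \ref{ell}, so $I_R=o(U(R))$. Hence $I_R^2=o(G(R)h(R))$. Since $h(R)\asymp N/\la$ for fixed $M$, \eqref{m2} follows.
\end{proof}

\subsection{Case $\Phi(\infty)<\infty$}

By Lemma \ref{key}, $G(\infty)$ and $\ell(\infty)$ are finite. The passages of length one have total weight $\sum_uW(u-d)p(-u)\le G(\infty)$, and the right side of \eqref{m1} is bounded in $R$. So $0<\nu(\Pi)<\infty$.

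By \eqref{m2}, Lemma \ref{glue}(a,b) and dominated convergence, the right side of \eqref{dec} tends to $\nu(\Pi)J(0,0;f)=\nu(\Pi)K_0(f)/B$. The integral in Proposition \ref{main} tends to $\Phi(\infty)K_0(f)$. Since $\La_N/N\to\kappa_1\ell(\infty)$, the proposition holds with
$$\kappa=\frac{\nu(\Pi)}{B\kappa_1^2\,\ell(\infty)^2\,\Phi(\infty)}.$$

\subsection{Case $\Phi(\infty)=\infty$}

Now $G(\infty)=\infty$. By \eqref{k1}, and because $H(i)\to0$, the right side of \eqref{m1} is $o(G(R))$. Together with Lemma \ref{glue}(a) and \eqref{m2}, this shows that the passages with $|\pi|\ge2$ contribute $o(G(R))$ to \eqref{dec}.

Those of length one have total weight at most $G(R)$. By Lemma \ref{glue}(c) they contribute
$$\sum_{1\le u\le R}p(-u)\sum_{w+z=u-d}U(w)U(z)\,J(w/\la,z/\la;f)+o(G(R)).$$
The function $J$ is uniformly continuous on $[0,M]^2$, and $U(su)/U(u)\to s^{\a-1}$ uniformly for $s\in[0,1]$. Viewing the inner sum as a Riemann sum, we can write it as
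$$W(u)\{B^{-1}K_{u/\la}(f)+\e(u,N)\},$$
where $\e(u,N)$ is bounded and tends to $0$ as $u\to\infty$ with $u\le R$. Since $G(R)\to\infty$, these errors add up to $o(G(R))$. By \eqref{k2}, the right side of \eqref{dec} therefore equals
$$\kappa_1^2\ell(R)^2\Big\{\sum_{1\le u\le R}uh(u)^2p(-u)K_{u/\la}(f)+o(\Phi(R))\Big\}.$$
Finally $\La_N/N\sim\kappa_1\ell(R)$ by Lemma \ref{ell}. Proposition \ref{main} follows with $\kappa=1$. \qed

\subsection{Large jumps}

\begin{lem}\label{tail}
Suppose that \eqref{dbl} holds, and that either $\theta<2\a-1$ or $P[X>r]=O(r^{-3})$. Then
$$\lim_{M\to\infty}\limsup_{N\to\infty}\frac{N\,P(\cE_N\setminus\cE_N^M)}{\Phi(\la)}=0 .$$
\end{lem}
\begin{proof}
By \eqref{big}, one of the $N$ steps is less than $-M\la$. Dropping the requirement that $A$ be avoided, and then using {\bf P0}, we get for every walk satisfying (H)
\begin{equation}\label{t1}
N\,P(\cE_N\setminus\cE_N^M)\le N^2\sum_{u>M\la}p(-u)\,p^{N-1}(u-b_N-c_N)\le C\frac{N^2}{\la}\sum_{u>M\la}p(-u).
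\end{equation}
Since $N^2/\la\sim\la h(\la)^2$, Potter's bounds give, for each $q<2\a-1$ and large $N$,
\begin{equation}\label{t2}
(N^2/\la)\,p(-u)\le C_q(\la/u)^q\,\Phi(\{u\})\qquad(u\ge\la).
\end{equation}
Summing over dyadic blocks, we obtain from \eqref{dbl}, for $q>\theta$ and $M\ge1$,
\begin{equation}\label{t3}
\int_{(M\la,\infty)}(\la/u)^q\,\Phi(du)\le C_qM^{\theta-q}\Phi(\la).
\end{equation}
If $\theta<2\a-1$, these three bounds prove the lemma.

Suppose instead that $P[X>r]=O(r^{-3})$, and fix $q>\theta\vee1$. Put $X'=X\vee(-\la)$. Since $F(-r)\le m(r)/r^2$,
$$0\le EX'=\int_\la^\infty F(-r)\,dr\le\frac{C\la}N,\qquad EX'^2\le E[X^2;X>0]+m(\la)\le\frac{C\la^2}N.$$
Apply {\bf P5} to $X'-EX'$. For large $M$ and $u>M\la$ we get
$$\max_{n\le N}P[S_n\ge u/4]\le C_q\big[N\la^{-3}+(\la/u)^q\big].$$
For such $u$ we also have $u-b_N-c_N\ge u/2$. If $S_{N-1}=u-b_N-c_N$, then one of the two halves of the walk rises by at least $u/4$. Applying {\bf P0} to the other half gives
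$$p^{N-1}(u-b_N-c_N)\le C_q\la^{-1}\big[N\la^{-3}+(\la/u)^q\big].$$
Insert this in the middle member of \eqref{t1}. The first term contributes at most a constant times
$$N^3\la^{-4}F(-\la)\sim NF(-\la)/m(\la)^2\to0.$$
By \eqref{t2} with exponent $0$ and by \eqref{t3}, the second contributes at most $C_qM^{\theta-q}\Phi(\la)$.
\end{proof}

\subsection{Completion of the proofs}

The function $v\mapsto K_v(1)$ is continuous and positive. So Proposition \ref{main} with $f=1$ gives $NP(\cE_N)\ge C_M^{-1}\Phi(M\la)>0$ for large $N$. Define measures on $[0,\infty)$ by
$$\mu^{(N)}[0,v]=\frac{\kappa\,\Phi(v\la_N)}{N\,P(\cE_N)}.$$
Then for every $M>0$ and $f\in C_b(D)$,
\begin{gather}
\limsup_{N\to\infty}\mu^{(N)}[0,M]<\infty,\label{c1}\\
E\big[f(X^{(N)});\cE_N^M\,\big|\,\cE_N\big]=\int_{[0,M]}K_v(f)\,\mu^{(N)}(dv)+o(1).\label{c2}
\end{gather}
In view of \eqref{big}, it follows that
\begin{equation}\label{c3}
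P_N^*[\Delta\le M]\le C\mu^{(N)}[0,M]+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Let $P_N^*\to Q$ along a subsequence. Let $\varphi$ be continuous with compact support in $[0,\infty)$. By \eqref{big} and \eqref{c2}, and since $\Delta=v$ under $K_v$,
$$Q(f\varphi(\Delta))=\lim\int\varphi(v)K_v(f)\,\mu^{(N)}(dv).$$
Take $f=1$ and replace $\varphi(v)$ by $\varphi(v)/K_v(1)$. This shows that $\mu^{(N)}$ converges vaguely, along the subsequence, to $\mu(dv)=Q[\Delta\in dv]/K_v(1)$. Hence $Q(f\varphi(\Delta))=\int\varphi(v)K_v(f)\,\mu(dv)$ for all $f$. Letting $\varphi\uparrow1$ gives $Q=K_\mu=Q_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $P_N^*$ converges. By the preceding proof, the whole sequence $\mu^{(N)}$ converges vaguely to some $\mu\ne0$. Given $s>0$, choose $v>0$ such that $v$ and $sv$ are not atoms of $\mu$, and $\mu[0,v]$ and $\mu[0,sv]$ are positive. Since $\la_{N+1}\sim\la_N$, we can choose $N=N(r)$ with $r/\la_N\to v$ as $r\to\infty$. Then
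$$\frac{\Phi(sr)}{\Phi(r)}=\frac{\mu^{(N)}[0,sr/\la_N]}{\mu^{(N)}[0,r/\la_N]}\longrightarrow\frac{\mu[0,sv]}{\mu[0,v]}\in(0,\infty).$$
So $\Phi$ varies regularly.

Conversely, let $\Phi$ vary regularly with index $\ga$. Since $\Phi$ increases, $\ga\ge0$. We have
\begin{equation}\label{incr}
\Phi(2r)-\Phi(r)\le Crh(r)^2F(-r)\le Ch(r).
\end{equation}
Hence $\Phi=O(h)$ and $\ga\le\a-1$. By Potter's bounds \eqref{dbl} holds with some $\theta<2\a-1$, so Lemma \ref{tail} applies. Since $\Phi(v\la)/\Phi(\la)\to\mu_\ga[0,v]$ for $v>0$, Proposition \ref{main} gives
$$\frac N{\Phi(\la)}\,E[f(X^{(N)});\cE_N^M]\longrightarrow\kappa\int_{[0,M]}K_v(f)\,\mu_\ga(dv).$$
By Lemma \ref{tail}, $NP(\cE_N)/\Phi(\la)$ is bounded, so $\mu_\ga$ is admissible. The same lemma lets us send $M\to\infty$, and we get $NE[f(X^{(N)});\cE_N]/\Phi(\la)\to\kappa K_{\mu_\ga}(f)$. This proves \eqref{prob} and $P_N^*\to Q_{\mu_\ga}$.
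\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $\Phi$ varies regularly with index $\ga$, then
$$\frac{rh(r)^2F(-r)}{\Phi(r)}=\int_{[r,\infty)}\frac{rh(r)^2}{uh(u)^2}\,\frac{\Phi(du)}{\Phi(r)}\longrightarrow\int_1^\infty v^{1-2\a}\mu_\ga(dv)=\frac{\ga}{2\a-1-\ga}.$$
Here the range of large $u/r$ is controlled as in \eqref{t2} and \eqref{t3}. Conversely, if the left side tends to $0$, then $\Phi$ varies slowly by \eqref{incr}. If $F(-r)$ varies regularly with index $-\beta>1-2\a$, the analogous computation gives $\Phi(r)/[rh(r)^2F(-r)]\to\beta/(2\a-1-\beta)$.

Since $\Delta=0$ under $Q_{\mu_0}$ and $\Delta>0$ under $Q_{\mu_\ga}$ for $\ga>0$, both parts follow from Theorem \ref{T1}. For $\sigma^2<\infty$ use $m(r)\to\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a,b)]
(a) Suppose that $\Phi(2r_j)/\Phi(r_j)\to\infty$ for some $r_j\to\infty$. Given $M$, choose $N_j$ with $M\la_{N_j}/r_j\to3/4$. Then $\mu^{(N_j)}[0,M]=o(\mu^{(N_j)}[0,3M])$, which tends to $0$ by \eqref{c1}. By \eqref{c3}, $\liminf_NP_N^*[\Delta\le M]=0$ for every $M$. As $\Delta$ is bounded on compact sets, $(P_N^*)$ is not tight.

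(b) By \eqref{c1}, every subsequence has a further subsequence along which $\mu^{(N)}$ converges vaguely, say to $\mu$. By Lemma \ref{tail} and the bound $NP(\cE_N)\ge C^{-1}\Phi(\la)$,
$$\lim_{M\to\infty}\liminf_{N\to\infty}P(\cE_N^M\,|\,\cE_N)=1 .$$
In \eqref{c2} let first $N\to\infty$, and then $M\to\infty$ through non-atoms of $\mu$. This gives $K_\mu(1)=1$ and $P_N^*\to K_\mu$ along that subsequence. So $(P_N^*)$ is relatively compact, and hence tight.
\end{proof}

\section{Appendix}

The walks in (A) and (B) have the form
\begin{equation}\label{ex}
p(-u)=\e\,u^{1-2\a}\vartheta(u),\qquad p(u)=\e\,u^{-1-q}\qquad(u\ge2).
\end{equation}
Here $\e>0$ is small, and $p(0),p(\pm1)>0$ are chosen to make the total mass $1$ and the mean $0$. Write $\Theta(r)=\sum_{u\le r}\vartheta(u)$.

\medskip\noindent
(A) {\it Proof of Theorem \ref{T2}(b).} The construction follows the idea of Doeblin's universal laws \cite[XVII.9]{F}. Consider the probability measures with finite support in the positive rationals and with rational weights. List them as $\omega_1,\omega_2,\dots$, each one infinitely often. Choose integers $r_j\uparrow\infty$ such that the sets $I_j=r_j\,{\rm supp}\,\omega_j$ consist of integers, and
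$$\min I_j\ge e^{j!},\qquad\min I_{j+1}>r_j^2\vee\max I_j .$$
Put $\vartheta(u)=j!\,\omega_j(\{u/r_j\})$ on $I_j$, and $\vartheta=0$ elsewhere. In \eqref{ex} take $q=\a$ if $\a<2$. If $\a=2$, set $p(u)=0$ for $u\ge2$.

Then $\Theta(r)=O(\log r)$, so $F(-r)=O(r^{1-2\a}\log r)$. Hence (H) holds, as do the moment assertions for $\a=2$. Also $m(r)/r^{2-\a}$ and $\Phi(r)/\Theta(r)$ have finite positive limits.

Fix a measure $\omega$ of the list, and fix $M>\max{\rm supp}\,\omega$. Let $j\to\infty$ through the indices with $\omega_j=\omega$, and choose $N=N_j$ with $\la_N\sim r_j$. Since $\sum_{i<j}i!=o(j!)$, the measures with distribution functions $\Phi(v\la_N)/j!$ converge weakly on $[0,M]$ to a positive multiple of $\omega$. By \eqref{t1},
$$NP(\cE_N\setminus\cE_N^M)\le Cr_j^{2\a-1}F(-r_j^2)\to0 .$$
Proposition \ref{main} now gives $P^*_{N_j}\to Q_\omega$.

Every $Q_\mu$ is a mixture of the laws $K_v/K_v(1)$, which depend continuously on $v\ge0$. So it is a limit of laws $Q_\omega$. Since the set of subsequential limits is closed, it contains every $Q_\mu$. \qed

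\medskip\noindent
(B) {\it Proof of Theorem \ref{T3}(c).} Take $\a=2$ and the given $q$ in \eqref{ex}. Choose $\eta\in(q-2,1)$, and then an integer $k$ so large that
\begin{equation}\label{exp}
6+\eta>(1+1/k)(4+q).
\end{equation}
Put $u_0=2$ and $\vartheta(2)=1$. Inductively, choose an integer $n_j\ge\Theta(u_{j-1})$ with $r_j:=2^{kn_j}>u_{j-1}$, and put
$$u_j=2^{n_j}r_j=r_j^{1+1/k},\qquad\vartheta(2^ir_j)=2^{ik\eta}\,\Theta(u_{j-1})\quad(1\le i\le n_j).$$
Let $\vartheta=0$ elsewhere. Then $\Theta(r_j)=\Theta(u_{j-1})$ and $\vartheta(u_j)=r_j^\eta\Theta(r_j)$.

We have $\Theta(r)=O(r^\eta\log r)$, so $\sigma^2<\infty$ and $\Phi\asymp\Theta$. An interval $(r,2r]$ contains just one power of $2$. Hence $\Theta(2r)\le(1+2^{k\eta})\Theta(r)$ for $r\ge2$, and \eqref{dbl} holds.

Choose $N=N_j$ with $\la=\la_N\sim r_j$. For $N/4\le k_1<k_2\le N/2$ consider the paths from $b_N$ that do the following.
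\begin{enumerate}
\item Stay in $[1,2b\la]$ before time $k_1$, and make the step $-u_j$ at time $k_1$.
\item Stay within distance $\la$ of the new position before time $k_2$.
\item Jump into $[-d-2\la,-d-\la]$ at time $k_2$.
\item Stay below $-d$ from then on, and end at $-c_N$.
\end{enumerate}
By Donsker's theorem, \eqref{ex} and {\bf P2}, the four stages have conditional probabilities at least constant multiples of $p(-u_j)$, $1$, $\la u_j^{-1-q}$ and $1/\la$. For large $j$ these events lie in $\cE_N$, and they are disjoint for distinct $(k_1,k_2)$ because $u_j/\la\to\infty$. Therefore, by \eqref{exp},
$$\frac{NP(\cE_N)}{\Phi(\la)}\ge\frac{N^3p(-u_j)u_j^{-1-q}}{C\,\Theta(r_j)}\ge C^{-1}r_j^{6+\eta}u_j^{-4-q}\to\infty .$$
By \eqref{dbl}, $\mu^{(N_j)}[0,M]\to0$ for every $M$. Now \eqref{c3} shows that $(P_N^*)$ is not tight. \qed

\medskip\noindent
(C) {\it Stable limits with negative jumps.} Suppose that (H) holds, except that $1<\a<2$ and $Y$ has negative jumps. The conditioning is then not singular; the local limit theorem for the killed walk in this case is in \cite{Ust}. The tail $F(-r)\asymp1/(rh(r))$ varies regularly with index $-\a$, so $\Phi$ varies regularly with index $\a-1$.

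Let $\iota(y)=\inf_t|y_t|$, a continuous function on $D$. Let $\mathbb B$ be the law of the bridge of $Y$ from $b$ to $-c$. We show that
$$P_N^*\to\mathbb B[\ \cdot\mid\iota>0].$$
Note that {\bf P0}, Lemma \ref{point} and the relation $\la_Np_+^k(x,w)\to\mathfrak p_t^+(\xi,\eta)>0$ for $\xi,\eta>0$ do not require the absence of negative jumps.

Let $\mathbb B_N$ denote probability given $b_N+S_N=-c_N$, an event of probability $\asymp1/\la$. By Liggett's invariance principle \cite{L}, the law of $X^{(N)}$ under $\mathbb B_N$ converges to $\mathbb B$. Fix $0<\e<c/2$. For large $N$, $\iota>\e$ implies that $A$ is avoided.

On $\{\iota\le\e\}$, stop the walk when it first enters $[-\e\la,\e\la]$. If this happens before time $(1-2\de)N$, apply the second bound of Lemma \ref{point} to the next $\lfloor\de N\rfloor$ steps, and {\bf P0} to the remaining ones. This gives, for large $N$,
$$\mathbb B_N[\cE_N,\ \iota\le\e]\le C\e^{\a-1}/\de+\mathbb B_N\Big[\inf_{t\ge1-2\de}|X^{(N)}_t|\le c/2\Big].$$
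The limit bridge is continuous at $t=1$. So the right side vanishes as $N\to\infty$, $\e\downarrow0$ and $\de\downarrow0$, in this order. Hence $\mathbb B_N[f(X^{(N)});\cE_N]\to\mathbb B[f;\iota>0]$ for $f\in C_b(D)$.

Finally, the passages of length one with $\la\le w,z\le4\la$ that start at a time in $[N/3,2N/3]$ give
$$P(\cE_N)\ge C^{-1}N\la^{-1}P[3\la\le-X-d\le4\la]\ge C^{-1}/\la .$$
So $\mathbb B[\iota>0]>0$, and the assertion follows. \qed

\end{document}
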